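\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Solvable groups containing an odometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adding machine of the $d$-ary rooted tree is the translation $x\mapsto x+1$ of the $d$-adic integers. For $d$ prime and for $d=4$, Rocha and Sidki proved that a solvable group of tree automorphisms containing the adding machine is conjugate to a group which is affine beyond some level, and they suggested that this is the general pattern. We settle the question for every $d$: the pattern holds if and only if $d$ is a prime power. In general, affine maps must be replaced by triangular maps, and the optimal bound on the virtual derived length is twice the number of primes dividing $d$. We deduce this from a Tits alternative: a closed group containing an odometer is either virtually solvable or has a non-abelian free subgroup. When $d$ is a prime power, we also prove an analogue of Lie's classification of transformation groups of the line.
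\end{abstract}

\maketitle

\section{Introduction}

An odometer is an automorphism of a rooted tree which acts as a single cycle on every level. Sidki \cite{Sid} described the solvable groups which contain an odometer of the binary tree. Rocha and Sidki \cite{RS} extended the description to trees of prime degree and of degree $4$, and suggested that it holds in general (see Problem \ref{prob-RS}). In Theorems \ref{thm-main1} and \ref{thm-main2} we solve this problem for trees of every degree. Our description needs only that the group satisfies some law. In Theorem \ref{thm-main3} we consider arbitrary closed groups containing an odometer, on trees of prime power degree.

The proofs in \cite{RS} follow, level by level, the states of an automorphism which commutes with all its conjugates under the adding machine. We proceed differently. An odometer topologically generates a compact abelian group which is simply transitive on the boundary of the tree, a \emph{maximal torus} in the terminology of Cortez and Lukina \cite{CL}. We study the action of this torus on the quotients of successive level stabilizers, and record the result in a directed graph on the primes dividing the degree. A cycle in the graph produces free subgroups, and a sink produces an invariant partition of the boundary into $p$-adic lines.

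We state the problem in Section \ref{subsec-problem}, introduce the groups which solve it in Section \ref{subsec-triangular}, and give our results in Section \ref{subsec-results}.

\subsection{Odometers and solvable groups}\label{subsec-problem}
Let $d\geq 2$ and let $T$ be the $d$-ary rooted tree. We identify the boundary of $T$ with the ring $\ZZ_d$ of $d$-adic integers, and the vertices at level $n$ with the cosets of $d^n\ZZ_d$. The \emph{adding machine} is the automorphism $\tau(x)=x+1$, and the odometers are its conjugates in the profinite group $\Aut(T)$. The closure of $\langle\tau\rangle$ is the group of translations, and its normalizer is the metabelian group
$$\Aff(\ZZ_d)=\{x\mapsto ax+b : a\in\ZZ_d^\times,\ b\in\ZZ_d\}.$$

For $H\leq\Aut(T)$ and $P\leq\Sym(d)$, we denote by $H\wr P\leq\Aut(T)$ the group of maps
$$j+dz\mapsto \sigma(j)+d\,h_j(z),\qquad 0\leq j<d,\ z\in\ZZ_d,$$
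where $\sigma\in P$ and $h_0,\ldots,h_{d-1}\in H$.

\begin{defn}
A \emph{wreath extension} of $H$ is a group $(\cdots(H\wr P_1)\wr\cdots)\wr P_i$, where $i\geq0$ and $P_j\leq \Sym(d)$. It is of \emph{solvable type} if each $P_j$ is solvable and contains the cycle $(0\,1\,\cdots\,d-1)$.
\end{defn}

The groups denoted by $\Gamma_i$ in \cite{RS} are the wreath extensions of $\Aff(\ZZ_d)$ of solvable type. They are solvable and virtually metabelian, and they contain $\tau$.

\begin{prob}\label{prob-RS}
Is every solvable subgroup of $\Aut(T)$ which contains $\tau$ conjugate to a subgroup of a wreath extension of $\Aff(\ZZ_d)$ of solvable type? In particular, is it virtually metabelian?
\end{prob}

The answer is positive for $d=2$ \cite{Sid}, and for $d$ prime or $d=4$ \cite[Theorem A]{RS}. After recalling the binary case, Rocha and Sidki write that ``this appears to be the general pattern'' \cite[Section 1]{RS}. They name as an obstacle the classification of the solvable subgroups of $\Sym(d)$ containing a $d$-cycle. We do not need such a classification, and we do not provide one.

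\subsection{Triangular groups}\label{subsec-triangular}
Choose an ordering $p_1,\ldots,p_k$ of the primes dividing $d$, and write $\ZZ_d=\ZZ_{p_1}\times\cdots\times\ZZ_{p_k}$.

\begin{defn}\label{defn-triangular}
Let $B=B_1\times\cdots\times B_k$, where $B_i$ is an open subgroup of $\ZZ_{p_i}$. A permutation $g$ of $B$ is \emph{triangular} if its coordinates have the form
$$g(z)_i=a_i(z_1,\ldots,z_{i-1})\,z_i+b_i(z_1,\ldots,z_{i-1}),\qquad 1\leq i\leq k,$$
where $a_i$ takes values in $\ZZ_{p_i}^\times$ and $b_i$ takes values in $B_i$. The \emph{triangular group} $\Delta$ of the ordering consists of the elements of $\Aut(T)$ which are triangular on $\ZZ_d$.
\end{defn}

The group $\Delta$ contains $\Aff(\ZZ_d)$, with equality when $k=1$. Forgetting the last coordinate is a homomorphism on triangular maps, and its kernel is metabelian. Thus $\Delta$ is solvable of derived length at most $2k$.

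\subsection{Main results}\label{subsec-results}
A group \emph{satisfies a law} if some non-trivial word in a free group evaluates to the identity on all tuples of its elements.

\begin{thm}\label{thm-main1}
Let $T$ be the $d$-ary tree, where $d$ has $k$ prime divisors. Let $G\leq\Aut(T)$ be a group whose closure $\overline G$ contains an odometer. Then the following are equivalent:
\begin{enumerate}
\item $G$ satisfies a law.
\item $\overline G$ has no non-abelian free subgroup.
\item $G$ is virtually solvable.
\item For some ordering of the primes dividing $d$, the group $G$ is conjugate in $\Aut(T)$ to a subgroup of a wreath extension of $\Delta$.
\end{enumerate}
If these conditions hold, then $G$ has a torsion-free normal subgroup of finite index and of derived length at most $2k$. If $G$ is solvable, then the wreath extension can be chosen of solvable type.
\end{thm}

One cannot replace $\overline G$ by $G$ in (2): the weakly branch group of Brunner, Sidki and Vieira \cite{BSV} contains the binary adding machine and has no non-abelian free subgroup. Nor can the odometer be replaced by transitivity on levels, as the group $A_5^{\mathbb N}$, acting regularly on the boundary of the $60$-ary tree, shows.

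The next theorem says that the bound $2k$ is attained.

\begin{thm}\label{thm-main2}
Every subgroup of finite index in $\Delta$ has derived length exactly $2k$. Consequently:
\begin{enumerate}
\item If $d$ is a prime power, then both questions in Problem \ref{prob-RS} have a positive answer.
\item If $d$ is not a prime power, then both questions have a negative answer.
\end{enumerate}
\end{thm}

For prime power degrees we can also say what happens beyond the solvable case. A profinite group is \emph{randomly free} if, for every $r\geq1$, Haar almost every $r$-tuple of its elements is a basis of a free subgroup.

\begin{thm}\label{thm-main3}
Let $d$ be a power of a prime $p$, and let $G\leq\Aut(T)$ be a closed group containing an odometer. Then exactly one of the following holds:
\begin{enumerate}
\item $G$ is conjugate to a subgroup of a wreath extension of $\Aff(\ZZ_p)$.
\item $G$ is $p$-adic analytic, and there is a vertex whose stabilizer acts on the boundary of the corresponding subtree, up to a homeomorphism, as a compact open subgroup of $\PGL_2(\QQ_p)$ acts on one of its orbits in $\mathbb P^1(\QQ_p)$.
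\item $G$ is not $p$-adic analytic, and it is randomly free.
\end{enumerate}
\end{thm}

All three cases occur. An example of (2) is the group of maps $x\mapsto (ax+b)/(pcx+1)$ with $a\in\ZZ_p^\times$ and $b,c\in\ZZ_p$, and an example of (3) is $\Aut(T)$. Theorem \ref{thm-main3} may be compared with the classification by Giblin and Markovic \cite{GM} of the closed transitive groups of circle homeomorphisms which contain a path. Theorem \ref{thm-main1} has an algebraic counterpart in \cite[Theorem 6.25]{CKRS}, on connected solvable groups of polynomial automorphisms which contain a maximal torus. These results are not used here.

Our proofs use that the degrees of the vertices are bounded, and so the following question remains.

\begin{prob}
Does the equivalence of (1), (2) and (3) in Theorem \ref{thm-main1} hold on every spherically homogeneous tree?
\end{prob}

The paper is arranged as follows. Section \ref{sec-background} sets up a class of actions suitable for induction. In Section \ref{sec-kernels} we study the quotients of level stabilizers, and in Section \ref{sec-dichotomy} we obtain from them either free subgroups or an invariant partition. Section \ref{sec-oneprime} treats actions on $\ZZ_p$. We prove Theorems \ref{thm-main1} and \ref{thm-main3} in Section \ref{sec-triangular}, and Theorem \ref{thm-main2} in Section \ref{sec-sharp}.

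\section{Definitions and background}\label{sec-background}

\subsection{Admissible pairs}
Let $X$ be a procyclic group, written additively, with a fixed topological generator $1$. We denote by $\tau_y$ the translation by $y\in X$, and we put $\tau=\tau_1$. Let $X=X_0\geq X_1\geq\cdots$ be a chain of open subgroups with trivial intersection and with bounded indices $[X_n:X_{n+1}]$. The permutations of $X$ which permute the cosets of every $X_n$ form a profinite group.

\begin{defn}
The pair $(X,G)$ is \emph{admissible} if, for some chain as above, $G$ is a closed subgroup of this profinite group and contains all translations. A closed subgroup $Y\leq X$ is \emph{invariant} if $G$ permutes its cosets. We write $G_Y$ for the setwise stabilizer of $Y$.
\end{defn}

If $G\leq\Aut(T)$ is closed and contains $\tau$, then $(\ZZ_d,G)$ is admissible. In general, only finitely many primes divide the order of $X$, since the indices are bounded. We write $X^{(p)}$ and $x^{(p)}$ for the $p$-primary components of $X$ and of $x\in X$. Let $\pi(X)$ be the set of primes for which $X^{(p)}$ is infinite. For $p\in\pi(X)$ we identify $X^{(p)}$ with $\ZZ_p$.

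A translation invariant partition of an abelian group is the partition into the cosets of a subgroup. Thus the orbits of a closed normal subgroup of $G$ are the cosets of an invariant subgroup. Sums and intersections of invariant subgroups are invariant. An invariant subgroup $Y$ therefore gives two new admissible pairs:
\begin{itemize}
\item the \emph{quotient pair}, formed by $X/Y$ and the group induced on it by $G$, with the chain $(X_n+Y)/Y$;
\item the \emph{fibre pair}, formed by $Y$ and the group induced on it by $G_Y$, with the chain $X_n\cap Y$.
\end{itemize}
Both groups are quotients of subgroups of $G$. If $G$ has no non-abelian free subgroup, then neither do they.

\subsection{The normalizer of an odometer}
The following lemma is a form of the known description of the centralizer and the normalizer of a maximal torus, see \cite[Sections 4 and 5]{CL}, and also \cite[Proposition 1.6.3]{Pink} and \cite[Section 3]{RS}.

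\begin{lemma}\label{lemma-normalizer}
Let $g$ be an isometry of $\ZZ_p$ which is transitive modulo $p^n$ for every $n$. Then there is an isometry $\theta$ of $\ZZ_p$ with $\theta(0)=0$ and $\theta g\theta^{-1}=\tau$. If $h$ is a homeomorphism of $\ZZ_p$ such that $hgh^{-1}$ commutes with $g$, then $\theta h\theta^{-1}\in\Aff(\ZZ_p)$.
\end{lemma}

\begin{proof}
The map $s\mapsto g^s(0)$ induces a permutation of $\ZZ/p^n\ZZ$ for every $n$. So it extends to an isometry of $\ZZ_p$, which we take as $\theta^{-1}$. A homeomorphism commuting with $\tau$ agrees with a translation on the dense subset $\ZZ$, so it is a translation. Hence $f=\theta h\theta^{-1}$ satisfies $f(z+1)=f(z)+a$ for some $a\in\ZZ_p$. Then $f(z)=az+f(0)$, and $a$ is a unit since $f$ is bijective.
\end{proof}

\subsection{Primitive chains}\label{subsec-primitive}
Let $(X,G)$ be admissible with $X$ infinite. By deleting repetitions and inserting invariant subgroups, we may assume that $m_n=[X_n:X_{n+1}]>1$ and that no invariant subgroup lies strictly between $X_n$ and $X_{n+1}$. The numbers $m_n$ remain bounded. We call such a chain \emph{primitive}.

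Let $G(n)$ be the kernel of the action of $G$ on $X/X_n$, and put
$$N_n=G(n)/G(n+1).$$
The \emph{fibre over} $x$ at level $n$ is the subset $(x+X_n)/X_{n+1}$ of $X/X_{n+1}$. The group $N_n$ acts faithfully on $X/X_{n+1}$ and preserves every fibre.

Let $Q_n$ be the group induced on the fibre over $0$ by its stabilizer in $G$. It is primitive, since a non-trivial block would give an invariant subgroup between $X_n$ and $X_{n+1}$. The group $R_n$ induced on this fibre by $N_n$ is normal in $Q_n$. It contains an $m_n$-cycle, namely the translation by a generator of $X_n/X_{n+1}$. The same holds on every fibre, since the translations permute the fibres transitively.

\begin{thm}[Burnside, Schur]\label{thm-BS}
Let $Q$ be a primitive group of degree $m$ which contains an $m$-cycle. Then $m$ is prime and $Q\leq \mathrm{AGL}_1(m)$, or $m=4$ and $Q=\Sym(4)$, or $Q$ has a non-abelian simple normal subgroup with trivial centralizer.
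\end{thm}

Indeed, by \cite[Sections 3.5 and 4.1]{DM}, either the last case holds, or $m=p^e$ and $Q\leq\mathrm{AGL}_e(p)$. In the affine case the $m$-cycle is a unipotent element of order $p^e$ in $\mathrm{GL}_{e+1}(\FF_p)$. This forces $p^{e-1}\leq e$, and so $e=1$ or $m=4$.

\section{The action of the torus on the groups $N_n$}\label{sec-kernels}

In this section $(X,G)$ is admissible, $X$ is infinite and the chain is primitive. We find levels at which $N_n$ moves one fibre independently of several others.

\begin{defn}
A level $n$ is \emph{cyclic} if $m_n$ is prime and $N_n$ acts on every fibre by translations.

Let $q\in\pi(X)$ and $c\geq 0$. A level $n$ is \emph{$(q,c)$-separating} if the following holds for all $s\geq1$ and all $x_1,\ldots,x_s\in X$ whose $q$-components are pairwise incongruent modulo $q^c$: the subgroup of $N_n$ which acts trivially on the fibres over $x_1,\ldots,x_{s-1}$ is transitive on the fibre over $x_s$.
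\end{defn}

\subsection{Non-cyclic levels}
The diagonal structure in Case 1 below is familiar in the study of groups with a full cycle, see for instance \cite[Section 2.2]{Kon} and \cite{MP}.

\begin{lemma}\label{lemma-noncyclic}
Let $p\in\pi(X)$ and $c\geq0$. Every sufficiently large non-cyclic level $n$ with $p\mid m_n$ is $(p,c)$-separating.
\end{lemma}

\begin{proof}
Write $m=m_n$, $N=N_n$ and $\Omega=X/X_{n+1}$, and let $\widehat G$ be the image of $G$ in $\Sym(\Omega)$. We will find a subgroup $Z\leq X/X_n$ with two properties:
\begin{enumerate}
\item[(a)] the $p$-part of $|Z|$ is bounded independently of $n$;
\item[(b)] some subgroup of $N$ is transitive on the fibre over $0$ and trivial on the fibres over points outside $Z$.
\end{enumerate}
This suffices. Indeed, if $x^{(p)}\not\equiv y^{(p)} \pmod{p^c}$, then the $p$-part of the order of $x-y$ in $X/X_n$ tends to infinity with $n$, uniformly in $x$ and $y$. So $x-y\notin Z$ for large $n$, and we conjugate the subgroup in (b) by $\tau_{x_s}$.

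\medskip
\emph{Case 1: $Q_n$ has a non-abelian simple normal subgroup $S$ with trivial centralizer.} Then $S$ is the only minimal normal subgroup of $R_n$, and it is transitive. Let $L$ be a minimal normal subgroup of $N$. On each fibre, $L$ acts either trivially, or faithfully as a copy of $S$. Call the set of fibres of the second kind the support of $L$. Distinct minimal normal subgroups commute, so their supports are disjoint. As $\widehat G$ permutes the supports, they are the cosets of a subgroup $Z\leq X/X_n$. The group $L$ with support $Z$ satisfies (b).

Let $z$ generate the preimage of $Z$ in $\Omega$. The translation $\tau_z$ has order $m|Z|$ on $\Omega$ and induces an automorphism $\alpha$ of $L\cong S$. Its $|Z|$-th power acts on the fibre over $0$ as an $m$-cycle. Since $S$ has trivial centralizer, $\alpha^{|Z|}$ has order exactly $m$. As $p\mid m$, it follows that the $p$-part of $|Z|$ divides the order of $\alpha$, and so divides $|\Aut(S)|$. This gives (a), because $m$ is bounded.

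\medskip
\emph{Case 2: $m=p$ and $Q_n\leq\mathrm{AGL}_1(p)$, or $m=4$ and $Q_n=\Sym(4)$.} On each fibre the induced group has a unique minimal normal subgroup, which is a regular elementary abelian $p$-group. Let $\cE\leq\Sym(\Omega)$ be the direct product of these subgroups. It is normalized by $\widehat G$, and we regard it as an $\FF_p[\tau]$-module. Put $V=N\cap\cE$.

If $m=p$, let $N^*=N$. If $m=4$, then $R_n=\Sym(4)$, and we let $N^*$ be the group of elements of $N$ which are even on every fibre. It contains $[N,N]$, so it induces $A_4$ on each fibre. Since the level is not cyclic, in both cases $N^*$ induces on each fibre a Frobenius group whose complement is non-trivial and of order prime to $p$. Moreover, $N^*$ is normal in $\widehat G$ and $V$ is its normal Sylow $p$-subgroup.

By the Schur--Zassenhaus theorem, $V$ has a complement $L$ in $N^*$, and all complements are conjugate. On each fibre $L$ induces a Frobenius complement, so it fixes exactly one point there. By the Frattini argument we can write $\tau=vh$ in $\widehat G$, where $v\in V$ and $h$ normalizes $L$. Then $h$ preserves the set of fixed points of $L$, and so it is not transitive on $\Omega$. It follows that
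\begin{equation}\label{eq-notcoboundary}
v\notin(\tau-1)\cE.
\end{equation}
Indeed, otherwise $v^{-1}=e\tau e^{-1}\tau^{-1}$ for some $e\in\cE$, and $h=e\tau e^{-1}$ would be transitive.

Write $\cE=\cE_1\oplus\cE_2$, where $\tau-1$ is nilpotent on $\cE_1$ and invertible on $\cE_2$. The elements of $\cE$ fixed by $\tau$ commute with a full cycle on $\Omega$, so they form a cyclic group. Hence $\cE_1$ is a single Jordan block. By \eqref{eq-notcoboundary}, the component of $v$ in $\cE_1$ generates this block. The projection onto $\cE_1$ is a polynomial in $\tau$, so $\cE_1\leq V$.

Finally, $\cE_1$ is the centralizer in $\cE$ of the prime-to-$p$ part of $\langle\tau\rangle$. This part permutes the fibres freely, since $m$ is a power of $p$. Let $Z$ be the prime-to-$p$ part of $X/X_n$. Then every element of $\cE$ supported on the fibre over $0$ extends to an element of $\cE_1$ supported on the fibres over $Z$. This gives (a) and (b).
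\end{proof}

\subsection{Cyclic levels}
Let $n$ be a cyclic level with $m_n=p$. An element of $N_n$ has the form $x\mapsto x+v(x)$, where $v$ is a function from $X/X_n$ to $X_n/X_{n+1}\cong\FF_p$. This identifies $N_n$ with a space $V$ of locally constant functions $X\to\FF_p$. Conjugation by translations acts on $V$ by translating the argument.

\begin{lemma}\label{lemma-cyclic}
Let $q\in\pi(X)$ and $c\geq0$. There is $b\geq 0$ such that a cyclic level $n$ is $(q,c)$-separating whenever the translations by $q^bX^{(q)}$ do not centralize $N_n$.
\end{lemma}

\begin{proof}
There are finitely many possibilities for $p=m_n$, so we may fix $p$. Let $x_1,\ldots,x_s$ have pairwise incongruent $q$-components modulo $q^c$. It is enough to show that the map $V\to\FF_p^s$ of evaluation at these points is onto. We may check this for $\widetilde V=V\otimes\overline\FF_p$.

\medskip
\emph{Case 1: $q=p$.} Take $b=c$. The prime-to-$p$ part of $X$ acts semisimply, so $\widetilde V=\bigoplus_\chi\chi W_\chi$. Here $\chi$ runs over characters of that part, and $W_\chi$ is a translation invariant space of functions on a finite quotient $\ZZ/p^a\ZZ$ of $X^{(p)}$. The module of all functions on $\ZZ/p^a\ZZ$ is isomorphic to $\overline\FF_p[t]/(t-1)^{p^a}$, and its submodules form a chain. By assumption some $W_\chi$ is not contained in the submodule of functions of period $p^c$. So it contains that submodule, and evaluation is onto already on $\chi W_\chi$.

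\medskip
\emph{Case 2: $q\neq p$.} Let $F\subset\overline\FF_p$ be generated by the $q^2$-th roots of unity and by all roots of unity of $\ell$-power order, where $\ell\neq p,q$ runs over the primes dividing the order of $X$. There are finitely many such $\ell$, so the degrees of the finite subfields of $F$ have bounded $q$-part. Therefore the group of roots of unity of $q$-power order in $F$ is finite, say of order $q^{e}$, where $e\geq2$.

A generator $\eta$ of this group is not a $q$-th power in $F$, and $\sqrt{-1}\in F$ if $q=2$. So $t^{q^j}-\eta$ is irreducible over $F$ for all $j$ \cite[Chapter VI, Theorem 9.1]{Lang}. Thus a root of unity of order $q^{e+j}$ has degree $q^j$ over $F$. Take $b=e+c$.

Since $X^{(q)}$ acts semisimply and $q^bX^{(q)}$ acts non-trivially, $\widetilde V$ contains a character $\chi$ of $X$ which is non-trivial on $q^bX^{(q)}$. The root of unity $\zeta=\chi(1^{(q)})$ has order a power of $q$ greater than $q^b$. So $\zeta$ has degree $q^c$ over $F'=F(\zeta^{q^c})$. We have $\chi(x_i)\in\zeta^{r_i}F'^\times$, where the residues $r_i$ of $x_i^{(q)}$ modulo $q^c$ are distinct. Hence $\chi(x_1),\ldots,\chi(x_s)$ are linearly independent over $\FF_p$.

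If evaluation were not onto, there would be a non-trivial relation $\sum_i a_iv(x_i)=0$ with $a_i\in\FF_p$, valid for all $v\in V$. It would also hold for $\chi\in\widetilde V$, a contradiction.
\end{proof}

\section{Free subgroups and invariant subgroups}\label{sec-dichotomy}

We keep the assumptions of Section \ref{sec-kernels}.

\begin{defn}
For $q,p\in\pi(X)$ we write $q\to p$ if, for every $c$, there are infinitely many $(q,c)$-separating levels $n$ with $p\mid m_n$. This defines a directed graph on $\pi(X)$, possibly with loops.
\end{defn}

\subsection{Cycles}
The next proof adapts the argument of Ab\'ert \cite{Ab}, in which one changes the last point of the trajectory of a word without moving the earlier points. Here the earlier points are kept fixed only at a finite level, and we follow their primary components separately.

\begin{prop}\label{prop-free}
If the graph on $\pi(X)$ has a directed cycle or a loop, then $G$ is randomly free.
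\end{prop}

\begin{proof}
Let $\Sigma$ be the set of vertices of the cycle or loop, and let $\mu$ be the Haar measure on $G^r$. Let $w=w_\ell\cdots w_1$ be a reduced word in the letters $y_1^{\pm1},\ldots,y_r^{\pm1}$. For $u\in G^r$ put
$$x_0(u)=0,\qquad x_j(u)=w_j(u)\,x_{j-1}(u),\quad 1\leq j\leq \ell.$$
We claim that for almost every $u$ and every $p\in\Sigma$, the $p$-components of $x_0(u),\ldots,x_\ell(u)$ are pairwise distinct. For $\ell\geq1$ this gives $w(u)\neq1$ almost surely. The proposition then follows, since there are countably many words.

We use induction on $\ell$, the case $\ell=0$ being trivial. Inverting a variable preserves $\mu$, so we may assume that $w_\ell=y_1$. Fix $p\in\Sigma$, and choose $q\in\Sigma$ with $q\to p$. For $i<\ell$ and $c\geq0$, let $A$ be the set of all $u$ such that
\begin{itemize}
\item the $q$-components of $x_0(u),\ldots,x_{\ell-1}(u)$ are pairwise incongruent modulo $q^c$;
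\item $x_\ell(u)^{(p)}=x_i(u)^{(p)}$.
\end{itemize}
By the induction hypothesis, it suffices to show that $\mu(A)=0$ for all $i$ and $c$. Let $A_n$ be the union of the cosets of $G(n)^r$ which meet $A$. These sets decrease and contain $A$. So it is enough to prove that
\begin{equation}\label{eq-decay}
\mu(A_{n+1})\leq\mu(A_n)/p
\end{equation}
for every $(q,c)$-separating level $n$ with $p\mid m_n$.

Let $D$ be a coset of $G(n)^r$ which meets $A$. The fibre over $x_j(u)$ at level $n$ does not depend on $u\in D$. Let $W\leq N_n$ be the subgroup acting trivially on the fibres over $x_0,\ldots,x_{\ell-2}$. It is transitive on the fibre over $x_{\ell-1}$. The group $W$ acts freely on the set of cosets of $G(n+1)^r$ in $D$, by replacing $u_1$ with $u_1v$ for $v\in W$.

This replacement does not change $x_0,\ldots,x_{\ell-1}$ modulo $X_{n+1}$. Indeed, let $j\leq \ell-1$. If $w_j=y_1$, then $v$ is applied to $x_{j-1}$, which it fixes. If $w_j=y_1^{-1}$, then $v^{-1}$ is applied to $x_j$. In that case $j\leq\ell-2$, because $w$ is reduced, and so $v$ fixes $x_j$.

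The last point is replaced by $u_1vx_{\ell-1}$. As $v$ runs through $W$, it is equidistributed in a coset of $X_n/X_{n+1}$. Since $p\mid m_n$, at most a fraction $1/p$ of the points of this coset have the same $p$-component as $x_i$ in $X/X_{n+1}$. This proves \eqref{eq-decay}.
\end{proof}

\subsection{Sinks}

\begin{prop}\label{prop-dichotomy}
Suppose that $G$ is not randomly free. Then all but finitely many levels are cyclic, and there is $q\in\pi(X)$ such that:
\begin{enumerate}
\item For some $b$, the translations by $q^bX^{(q)}$ centralize every $N_n$.
\item Some open subgroup of $X^{(q)}$ is invariant.
\end{enumerate}
\end{prop}

\begin{proof}
If infinitely many levels are non-cyclic, then some prime $p$ divides $m_n$ for infinitely many of them. Then $p\in\pi(X)$, and $p\to p$ by Lemma \ref{lemma-noncyclic}. This contradicts Proposition \ref{prop-free}.

The graph on $\pi(X)$ is finite, non-empty and has no cycles, so there is a vertex $q$ with no outgoing edge. Suppose that (1) fails for $q$. Each single $N_n$ is centralized by an open subgroup of the translations. So for every $b$ there are infinitely many $n$ such that $q^bX^{(q)}$ does not centralize $N_n$. By Lemma \ref{lemma-cyclic}, for every $c$ there are infinitely many $(q,c)$-separating cyclic levels. A $(q,c+1)$-separating level is $(q,c)$-separating, and $m_n$ takes finitely many values. Hence $q\to p$ for some $p$, a contradiction. This proves (1).

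Let $K$ be the closed normal subgroup of $G$ formed by the elements which centralize every $N_n$. Then $[K,K\cap G(n)]\leq K\cap G(n+1)$ for all $n\geq0$, so $K$ is pronilpotent. Its Sylow pro-$q$ subgroup is normal in $G$, and by (1) it contains the translations by $q^bX^{(q)}$. The orbits of this Sylow subgroup are the cosets of an invariant subgroup $Y\geq q^bX^{(q)}$. The image of $Y$ in each $X/X_n$ is an orbit of a $q$-group, so it has $q$-power order. Thus $Y\leq X^{(q)}$, which proves (2).
\end{proof}

\section{Groups acting on $\ZZ_p$}\label{sec-oneprime}

In this section $(\ZZ_p,G)$ is an admissible pair, and $G$ is not randomly free.

\subsection{The power map}
We apply Proposition \ref{prop-dichotomy} to a primitive chain. Since almost all levels are cyclic, the chain contains $p^n\ZZ_p$ for all large $n$. We change the indexing, so that $G(n)$ is now the kernel of the action modulo $p^n$. For $g\in G(n)$ put
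$$\delta_g(x)=g(x)-x,\qquad v_{n,g}(x)=p^{-n}\delta_g(x) \bmod p.$$
By Proposition \ref{prop-dichotomy} there is $c$ such that, for all $n\geq c$, the subgroup $p^n\ZZ_p$ is invariant and $g\mapsto v_{n,g}$ identifies $G(n)/G(n+1)$ with a space $V_n$ of functions $\ZZ/p^c\ZZ\to\FF_p$.

\begin{lemma}\label{lemma-power}
Let $n\geq c+1$. Then $G(n)/G(n+2)$ is abelian. If $g\in G(n)$, then $g^p\in G(n+1)$ and $v_{n+1,g^p}=v_{n,g}$.
\end{lemma}

\begin{proof}
The translation $t=\tau^{p^c}$ centralizes $G(n)/G(n+1)$ and $G(n+1)/G(n+2)$. Write $t^{-1}gt=gf$ with $f\in G(n+1)$. Then
$$t^{-p}gt^p\equiv gf^p\equiv g \pmod{G(n+2)}.$$
So $\delta_g$ modulo $p^{n+2}$ has period $p^{c+1}$. If $h\in G(n)$, then $h(x)\equiv x\pmod{p^{c+1}}$, and therefore
$$\delta_{gh}(x)=\delta_g(h(x))+\delta_h(x)\equiv\delta_g(x)+\delta_h(x)\pmod{p^{n+2}}.$$
Both assertions follow.
\end{proof}

\subsection{Analytic and affine structures}
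We use the following results, see \cite[Chapters 7 and 8]{DDMS}. A profinite group with an open, finitely generated, powerful pro-$p$ subgroup is $p$-adic analytic (Lazard), and a compact $p$-adic analytic group is linear over $\QQ_p$. A pro-$p$ group is powerful, in particular, if its commutators lie in the closed subgroup generated by the $p^2$-th powers. By the theorem of Tits \cite{Tits}, a linear group in characteristic zero is virtually solvable or has a non-abelian free subgroup.

\begin{prop}\label{prop-analytic}
The group $G$ is $p$-adic analytic.
\end{prop}

\begin{proof}
By Lemma \ref{lemma-power} we have $V_n\subseteq V_{n+1}$ for $n\geq c+1$, and these spaces have dimension at most $p^c$. Choose $n\geq c+1$ such that $V_j=V_n$ for all $j\geq n$. Then the $p$-th power map induces a bijection $G(j)/G(j+1)\to G(j+1)/G(j+2)$ for every $j\geq n$.

So the $p$-th powers in the pro-$p$ group $G(n)$ topologically generate $G(n+1)$, and the $p^2$-th powers topologically generate $G(n+2)$. The first statement shows that the Frattini subgroup of $G(n)$ is open, and so $G(n)$ is finitely generated. The second, together with Lemma \ref{lemma-power}, shows that $G(n)$ is powerful.
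\end{proof}

\begin{prop}\label{prop-affine}
Suppose that $G$ has no non-abelian free subgroup. Then there are an invariant subgroup $B=p^j\ZZ_p$ and an isometry $\theta$ of $B$ with $\theta(0)=0$, such that $\theta h\theta^{-1}$ is an affine map of $B$ for every $h\in G_B$.
\end{prop}

\begin{proof}
By Proposition \ref{prop-analytic} and the theorem of Tits, $G$ has a solvable subgroup of finite index. Its closure is open and solvable, so $G(n)$ is solvable for some $n\geq c+1$. The group $G(n)$ is non-trivial, since it contains translations. The last non-trivial term $A$ of its derived series is abelian and normal in $G$.

Choose $g\in A$ and $j\geq n$ with $g\in G(j)\setminus G(j+1)$. After conjugating $g$ by a translation, we may assume that $v_{j,g}(0)\neq0$. By Lemma \ref{lemma-power}, $g^{p^i}(0)$ has valuation exactly $j+i$ for every $i\geq0$. So the $g$-orbit of $0$ modulo $p^{j+i}$ has length $p^i$. Thus $g$ restricts to an isometry of $B=p^j\ZZ_p$ which is transitive on every finite quotient of $B$.

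If $h\in G_B$, then $hgh^{-1}\in A$ commutes with $g$. Now apply Lemma \ref{lemma-normalizer} to $B\cong\ZZ_p$.
\end{proof}

\section{Triangular coordinates}\label{sec-triangular}

\subsection{Induction on the number of primes}
Let $(X,G)$ be admissible. Every sufficiently small open subgroup of $X$ is a product of open subgroups of the groups $X^{(p)}$, $p\in\pi(X)$. So Definition \ref{defn-triangular} applies to it once $\pi(X)$ is ordered.

\begin{prop}\label{prop-triangular}
Suppose that $G$ has no non-abelian free subgroup. Then there are an ordering $p_1,\ldots,p_k$ of $\pi(X)$, and isometries $\theta_i$ of open subgroups of $\ZZ_{p_i}$ with $\theta_i(0)=0$, with the following property. For every sufficiently small invariant open subgroup $B$ and every $g\in G_B$, the map $\theta g\theta^{-1}$ is triangular on $B$, where $\theta=\theta_1\times\cdots\times\theta_k$.
\end{prop}

\begin{proof}
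An isometry fixing $0$ preserves all open subgroups of its domain, so $\theta$ maps $B$ onto itself. We use induction on $k$. If $k=0$, then $X$ is finite and we take $B=0$.

Let $k\geq1$. Proposition \ref{prop-dichotomy} gives $q\in\pi(X)$ and an invariant open subgroup $Y$ of $X^{(q)}$. We have $\pi(X/Y)=\pi(X)\setminus\{q\}$. The induction hypothesis for the quotient pair provides $p_1,\ldots,p_{k-1}$ and $\theta_1,\ldots,\theta_{k-1}$. Put $p_k=q$. Let $(Y,H)$ be the fibre pair. Since $Y\cong\ZZ_q$, Proposition \ref{prop-affine} provides an $H$-invariant open subgroup $Y_0\leq Y$ and an isometry $\theta_k$ of $Y_0$ which makes $H_{Y_0}$ affine.

Let $B$ be a small invariant open subgroup. Write $B=B'\times B^{(q)}$, where $B^{(q)}\leq Y_0$, and identify $B'$ with the invariant subgroup $(B+Y)/Y$ of $X/Y$. Since $Y$ is invariant, every $g\in G_B$ acts on $B$ as
$$g(x,y)=(\bar g(x),g_x(y)),\qquad x\in B',\ y\in B^{(q)},$$
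where $\bar g$ is induced by $g$ on $X/Y$. By induction, $\bar g$ is triangular in the coordinates $\theta_1,\ldots,\theta_{k-1}$.

The map $g_x$ is the restriction to $B^{(q)}$ of $\tau_{-\bar g(x)}\,g\,\tau_x\in G$. This element sends $0$ into $Y_0$. So it stabilizes $Y$, and its restriction to $Y$ lies in $H_{Y_0}$. Hence $\theta_kg_x\theta_k^{-1}$ is affine for every $x$, as required.
\end{proof}

\subsection{Wreath extensions}
We return to the $d$-ary tree $T$. For $H\leq\Aut(T)$ and $i\geq0$ put
$$H^{[i]}=\{z\mapsto d^{-i}h(d^iz) : h\in H,\ h(d^i\ZZ_d)=d^i\ZZ_d\}\leq\Aut(T).$$
Then $(H^{[i]})^{[1]}=H^{[i+1]}$, and $\tau\in H^{[i]}$ whenever $\tau\in H$. The next lemma is the Kaloujnine--Krasner embedding.

\begin{lemma}\label{lemma-KK}
Suppose that $H$ induces a transitive group $P$ on the first level of $T$. If $H^{[1]}$ is conjugate to a subgroup of $L\leq\Aut(T)$, then $H$ is conjugate to a subgroup of $L\wr P$.
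\end{lemma}

\begin{proof}
Let $\theta H^{[1]}\theta^{-1}\leq L$. For $0\leq j<d$ choose $t_j\in H$ which maps $d\ZZ_d$ onto $j+d\ZZ_d$. Define $\Theta\in\Aut(T)$ by $\Theta(t_j(dz))=j+d\,\theta(z)$. If $h\in H$ induces $\sigma\in P$, then $t_{\sigma(j)}^{-1}ht_j$ stabilizes $d\ZZ_d$ and so defines some $h_j\in H^{[1]}$. We get $\Theta h\Theta^{-1}(j+dz)=\sigma(j)+d\,\theta h_j\theta^{-1}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main1}]
Clearly (3) implies (1). A law of $G$ holds in $\overline G$, so (1) implies (2).

Assume (2). After a conjugation we have $\tau\in\overline G$. Apply Proposition \ref{prop-triangular} to $(\ZZ_d,\overline G)$, with $B=d^i\ZZ_d$ for a large $i$. Since $\theta$ is an isometry in each coordinate, it permutes the cosets of $d^n\ZZ_d$ in $B$ for all $n\geq i$. So $z\mapsto d^{-i}\theta(d^iz)$ is an automorphism of $T$, and it conjugates $\overline G^{[i]}$ into $\Delta$.

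We now apply Lemma \ref{lemma-KK} to $\overline G^{[i-1]},\ldots,\overline G^{[0]}$ in turn, and obtain (4). The finite groups which appear are those induced by the groups $\overline G^{[j]}$ on the first level. They contain the cycle induced by $\tau$, and they are solvable if $G$ is solvable.

Assume (4). Let $\Delta(2)$ be the stabilizer of level $2$ in $\Delta$. In a wreath extension of $\Delta$ with $i$ steps, the stabilizer of level $i+2$ is a direct power of $\Delta(2)$. It is normal of finite index, and its derived length is at most $2k$. This gives (3).

It remains to see that $\Delta(2)$ is torsion-free. Let $1\neq g\in\Delta(2)$, and let $z_j$ be the first coordinate which $g$ moves. For suitable fixed values of the earlier coordinates, $g$ acts on $z_j$ as a non-trivial affine map with multiplier in $1+p_j^2\ZZ_{p_j}$. Such a map has infinite order.
\end{proof}

\subsection{The projective case}
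We need Lie's theorem on subalgebras of codimension one, in the following form \cite{Ho,Am}. Let $\fg$ be a finite-dimensional Lie algebra over a field of characteristic zero, let $\fs$ be a subalgebra of codimension one, and let $\fn$ be the largest ideal of $\fg$ contained in $\fs$. Then $\fg/\fn$ has dimension at most $2$, or it is isomorphic to $\mathfrak{sl}_2$.

\begin{proof}[Proof of Theorem \ref{thm-main3}]
We may assume that $\tau\in G$. By Theorem \ref{thm-main1}, case (1) holds exactly when $G$ is virtually solvable, and so the three cases exclude each other. If $G$ is not analytic, then (3) holds by Proposition \ref{prop-analytic}. Suppose that $G$ is analytic and not virtually solvable. We prove (2).

Let $C$ be the group of translations and let $S$ be the stabilizer of $0$. Let $\fg$ and $\fs$ be the Lie algebras of $G$ and $S$. The product map $C\times S\to G$ is an analytic bijection, and it has constant rank by equivariance. So $\fs$ has codimension one in $\fg$. Let $\fn$ be as above.

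Suppose that $\dim\fg/\fn\leq2$. Then the second derived algebra $\fg''$ lies in $\fs$. For $\xi\in\fg''$, the set $\Ad(G)\xi$ is a compact subset of $\fs$. So for small $t$ the element $\exp(t\xi)$ lies in every conjugate of $S$, and is trivial. Thus $\fg''=0$ and $G$ is virtually solvable, contrary to our assumption. Hence $\fg/\fn\cong\mathfrak{sl}_2(\QQ_p)$, and $\fs/\fn$ is a Borel subalgebra.

The ideal $\fn$ is preserved by $S$ and by an open subgroup of $G$. For $B=d^n\ZZ_d$ we have $G_B=\{\tau_y:y\in B\}\,S$. So for large $n$ the adjoint action gives a homomorphism
$$\rho:G_B\to\Aut(\fg/\fn)=\PGL_2(\QQ_p).$$
Its differential is onto, so its image is compact and open. The stabilizer $S'$ of $\fs/\fn$ in $G_B$ contains $S$ and has Lie algebra $\fs$, since a Borel subalgebra is its own normalizer. So $S$ is open in $S'$, and after increasing $n$ we have $S'=S$. Then $g(0)\mapsto\rho(g)(\fs/\fn)$ is a $\rho$-equivariant homeomorphism of $B$ onto an orbit in the space $\mathbb P^1(\QQ_p)$ of Borel subalgebras.
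\end{proof}

\section{The derived length of the triangular group}\label{sec-sharp}

For $1\leq j\leq k$ put $Y_j=\ZZ_{p_1}\times\cdots\times\ZZ_{p_j}$. Let $\Delta_j$ be the group of triangular permutations of $Y_j$ which permute the cosets of $d^nY_j$ for every $n$. Let $\Delta_j(m)$ be the subgroup acting trivially modulo $d^m$. Thus $\Delta_k=\Delta$. We write $D^{(s)}$ for the $s$-th derived subgroup of a group $D$.

\begin{lemma}\label{lemma-sharp}
For $1\leq j\leq k$ and $m\geq1$, the orbit of $0$ under $\Delta_j(m)^{(2j-1)}$ is infinite.
\end{lemma}

\begin{proof}
An open subgroup of $\Aff(\ZZ_p)$ is non-abelian, so its derived subgroup contains a non-trivial translation. This proves the case $j=1$.

Let $j\geq2$, and put $\ell=2j-2$ and $D=\Delta_{j-1}(m)$. We embed $D$ in $\Delta_j(m)$ by letting it act trivially on the last coordinate. By induction, the orbit of $0$ under $D^{(s)}$ is infinite for $0\leq s<\ell$. So we can choose $h_s\in D^{(s)}$, for $s=0,\ldots,\ell-1$ in turn, in such a way that
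\begin{equation}\label{eq-points}
h_0^{e_0}h_1^{e_1}\cdots h_{\ell-1}^{e_{\ell-1}}(0)\neq0\quad\text{for all non-zero }(e_0,\ldots,e_{\ell-1})\in\{0,1\}^\ell.
\end{equation}
Indeed, at each step $h_s(0)$ only has to avoid a finite set. Choose $n\geq m$ such that none of the points in \eqref{eq-points} lies in $d^nY_{j-1}$.

For a function $f:Y_{j-1}\to\Aff(\ZZ_{p_j})$ put $\hat f(x,y)=(x,f(x)(y))$. Let $\alpha\in\Aff(\ZZ_{p_j})$ be trivial modulo $d^n$. Let $f_0$ be equal to $\alpha$ on $d^nY_{j-1}$ and to the identity elsewhere. Then $\hat f_0\in\Delta_j(m)$. Define
$$f_{s+1}(x)=f_s(x)\,f_s(h_s(x))^{-1},\qquad\text{so that}\qquad \hat f_{s+1}=\hat f_s\,h_s^{-1}\hat f_s^{-1}h_s.$$
By induction on $s$ we have $\hat f_s\in\Delta_j(m)^{(s)}$. The value $f_\ell(0)$ is a product of $f_0(0)$ and of the values of $f_0^{\pm1}$ at the points \eqref{eq-points}. So $f_\ell(0)=\alpha$.

Thus $\Delta_j(m)^{(\ell)}$ contains elements which preserve the line $\{0\}\times\ZZ_{p_j}$ and induce on it any given element of an open subgroup of $\Aff(\ZZ_{p_j})$. The commutator of two suitable such elements lies in $\Delta_j(m)^{(2j-1)}$ and acts on the line as a non-trivial translation.
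\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main2}]
Let $L$ have finite index in $\Delta$. Its closure in $\Delta$ is open, so it contains some $\Delta_k(m)$, and it has the same derived length as $L$. By Lemma \ref{lemma-sharp} this length is at least $2k$. It is at most $2k$ by Section \ref{subsec-triangular}.

If $d$ is a prime power, then $\Delta=\Aff(\ZZ_d)$, and (1) follows from Theorem \ref{thm-main1}. Otherwise $\Delta$ is a solvable group containing $\tau$, and all its subgroups of finite index have derived length $2k\geq4$. So $\Delta$ is not virtually metabelian, and it does not embed in any wreath extension of $\Aff(\ZZ_d)$. This proves (2).
\end{proof}

\end{document}
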